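# Arithmetical means and the generalized successive product operator: a threshold for arbitrary bracketings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized product of non-extensive thermostatistics contains a cutoff, which makes it non-associative. An exact expression is obtained for every bracketing of $n$ factors, and the known closed expression is shown to be the smallest possible value. For random factors, the relation between this product and the arithmetical mean breaks down at a threshold. For integer data, the Collet–Eckmann–Glaser–Martin criterion is extended from the complete binary tree to every family of bracketings of unbounded depth, and this depth condition is shown to be sharp. For real data, explicit conditions are obtained on both sides of the threshold. Two applications are given.

## 1. Introduction

Non-extensive thermostatistics [1] has given rise to deformed logarithmic and exponential functions, and to sum and product operators adapted to them [2,3]. Arruda, González, Terçariol and Martinez [4] wrote closed expressions for $n$ successive sums and products and related them to the geometrical and arithmetical means. Their expression for the sum is a polynomial identity. Their expression for the product relies on associativity, which is commonly attributed to this operator [4,5] but fails when its cutoff acts.

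In suitable variables, multiplying $2^d$ random factors in successive pairs gives the recursion $U_{d+1}=[U_d+U_d'-1]_+$, where $U_d'$ is an independent copy of $U_d$. This is the Derrida–Retaux model [6]. Collet, Eckmann, Glaser and Martin [7] (see also [8]) proved that, for non-negative integer $U_0$, $\lim 2^{-d}\langle U_d\rangle>0$ if and only if $\langle (U_0-1)2^{U_0}\rangle>0$. Later work treats the neighbourhood of this threshold [9], special initial laws on geometric Galton–Watson trees [10], and the related parking problem on random trees [11]. For non-integer data the location of the threshold is an open question [12,13]. To our knowledge, no criterion has been available for trees of arbitrary shape.

In this letter we calculate the successive product for every bracketing and study when it is governed by the arithmetical mean. The main result (Result 4) is that the condition of Ref. [7] forces the product to diverge uniformly over all deep bracketings, for real data as well as integer data. We give converse conditions valid for every bracketing, and show that the hypothesis on depth cannot be dropped. As applications, we bound the critical point of the real-valued Derrida–Retaux model and treat multiplication in random order.

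## 2. Generalized Functions and Operators

We write $q$ for the parameter $\tilde q$ of Ref. [4], take $q>0$, and set $[a]_+=\max(a,0)$. The generalized functions and product are
$$
\ln_q x=\frac{x^q-1}{q},\qquad e_q(x)=[1+qx]_+^{1/q},\qquad a\otimes_q b=[a^q+b^q-1]_+^{1/q}.
$$
The expression of Ref. [4] for the product of $x_1,\dots,x_n\ge0$ is
$$
e_q\Big(\sum_{i=1}^n\ln_q x_i\Big)=\Big[\sum_{i=1}^n x_i^q-(n-1)\Big]_+^{1/q}. \tag{1}
$$
It cannot describe every bracketing, since
$$
(\tfrac14\otimes_1\tfrac14)\otimes_1 2=1,\qquad \tfrac14\otimes_1(\tfrac14\otimes_1 2)=\tfrac12 .
$$

In the variable $y=q\ln_q x=x^q-1\ge-1$, the product becomes
$$
y*y'=\max(y+y',-1). \tag{2}
$$
Eq. (1) then reads $\max(S_n,-1)$, where $S_n=y_1+\dots+y_n$. Eq. (2) also holds for $q<0$ with the convention $0^{1/q}=\infty$, so all statements made in the variable $y$ cover that case too.

A *bracketing* $T$ is a binary tree whose leaves are the $n$ factors, in order. Its *brackets* are its subtrees, including the single factors and $T$ itself. The two brackets joined in the last multiplication are $T'$ and $T''$. The *depth* $d(T)$ is the smallest number of multiplications that any factor undergoes.

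Let $P_T$ be the product computed according to $T$, and put $Y_T=q\ln_qP_T$, so that $Y_T=Y_{T'}*Y_{T''}$. By induction, $Y_T$ is non-decreasing in each $y_i$, and
$$
Y_T\ge Y_{T'}+Y_{T''},\qquad \max(S_n,-1)\le Y_T\le\sum_{i=1}^n[y_i]_+ . \tag{3}
$$

## 3. Generalized Successive Product Operator

We first formulate the relation with the arithmetical mean, then calculate $Y_T$, and finally locate the threshold.

### 3.1 Mean Values

Random factors are taken to be independent copies of a variable $X$. We write $y=q\ln_qX$ and assume that $m=\langle y\rangle$ is finite. By the law of large numbers, Eq. (1) predicts
$$
\frac{\langle Y_T\rangle}{n}\longrightarrow[m]_+ \tag{4}
$$
along any sequence of bracketings with $n\to\infty$. We call this the *mean law*.

The mean law is equivalent to $n^{-1}\ln_qP_T\to[\langle\ln_qX\rangle]_+$ in probability. Indeed, the lower bound on $Y_T$ in Eq. (3) turns Eq. (4) into convergence in $L^1$, and the upper bound makes $Y_T/n$ uniformly integrable.

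If $y\ge0$ almost surely, the cutoff never acts and Eq. (1) is exact.

### 3.2 Successive Operations

Let $S_B$ be the sum of the $y_i$ over a block $B$ of consecutive factors.

**Result 1.** *For any factors and any bracketing,*
$$
Y_T=S_n+\max_{\mathcal A}\sum_{B\in\mathcal A}(-1-S_B), \tag{5}
$$
*where $\mathcal A$ runs over the families, possibly empty, of disjoint brackets of $T$. The minimum of $P_T$ over all bracketings is Eq. (1). The maximum is obtained by letting $\mathcal A$ run over all families of disjoint blocks.*

Eq. (5) is clear for $n=1$. For $n>1$, the family $\{T\}$ gives the value $-1$. Every other family splits into one for $T'$ and one for $T''$, and by induction the best of these gives $Y_{T'}+Y_{T''}$. This proves Eq. (5). The statement on the maximum follows because any disjoint blocks are brackets of some $T$.

For the minimum, combine a non-negative term with a neighbour as long as this is possible. These operations involve no cutoff and preserve the sum. If several terms remain, all are negative, and we combine them from left to right. Since $\max(a,-1)*c=\max(a+c,-1)$ for $c\le0$, the outcome is $\max(S_n,-1)$. By Eq. (3) no bracketing gives less. ∎

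In particular, when $S_n\ge-1$, Eq. (1) holds for all bracketings if and only if every block has $S_B\ge-1$. The largest correction in Eq. (5) is the downward truncated variation [14] of the partial sums at level 1.

Eq. (5) settles the mean law for $m\ge0$. Suppose that $\Pr(y<0)>0$, and let $k\ge2$ be the least integer with $\Pr(S_k<-1)>0$. Let $N(T)$ be the largest number of disjoint brackets of $T$ having at least $k$ factors each.

**Result 2.** *If $m\ge0$, the mean law holds if and only if $N(T)/n\to0$. If $m>0$, there are constants $c,C>0$, depending only on the law of $y$, such that*
$$
cN(T)\le\langle Y_T\rangle-nm\le CN(T). \tag{6}
$$

A bracket with at least $k$ factors contains one with between $k$ and $2k-2$ factors. Eq. (5) therefore gives the lower bound, for any $m$, with $c=\min_{k\le j\le2k-2}\langle[-1-S_j]_+\rangle>0$.

For the upper bound, $Y_T-S_n$ is the sum of $[-1-Y_{B'}-Y_{B''}]_+$ over the brackets $B$ with at least two factors. Each term is at most 1, and it vanishes unless $S_B<-1$. Distinct brackets of equal size are disjoint, so we may take $C=\sum_{j\ge k}\Pr(S_j<-1)$. For $m>0$ this series converges, because $\langle e^{-ty}\rangle<1$ for small $t>0$.

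For $m=0$, the same argument applied to $y+\epsilon$ gives $\langle Y_T\rangle\le n\epsilon+C_\epsilon N(T)$ for every $\epsilon>0$, which suffices. ∎

Left-to-right multiplication, which is Lindley's recursion [15], has $N(T)\le1$ and obeys the mean law. The *halving* bracketing, which repeatedly splits $n$ into $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, has $N(T)$ of order $n$ and violates it.

### 3.3 Exponential Moments

For $m<0$ the mean alone no longer decides. Define
$$
\Delta=\langle y\,2^y\rangle\in(-\infty,\infty],\qquad \alpha_0=2-\frac1{\ln2}\approx0.557 .
$$

**Result 3.** *Each of the following conditions implies $\langle Y_T\rangle\le0$ for every bracketing, and hence the mean law along every sequence:*

- *(a) $\langle y\,e^y\rangle\le0$;*
- *(b) $\langle(y+\alpha_0)2^y\rangle\le\alpha_0/2$;*
- *(c) $y$ is integer-valued and $\Delta\le0$.*

Case (c) is the calculation of Ref. [7], carried out for two different laws. We treat the three cases together. For $s>1$ and $\alpha\ge0$, let $g(z)=(z+\alpha)s^z$ and consider the condition
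$$
\langle g(Y)\rangle\le\alpha/s . \tag{7}
$$
Let $Y,Y'\ge-1$ be independent and satisfy it. Then $\phi=\langle s^Y\rangle$ and $\phi'=\langle s^{Y'}\rangle$ are finite and at least $1/s$, and
$$
\begin{aligned}
\langle g(Y+Y')\rangle&=\langle g(Y)\rangle\phi'+\langle g(Y')\rangle\phi-\alpha\phi\phi'\\
&\le\frac{\alpha}{s^2}-\alpha\Big(\phi-\frac1s\Big)\Big(\phi'-\frac1s\Big)\le\frac{\alpha}{s^2}.
\end{aligned}
$$
The cutoff moves values $z\in[-2,-1]$ to $-1$. Thus $Y*Y'$ also satisfies Eq. (7), provided that
$$
g(-1)-g(z)\le\alpha\,(s^{-1}-s^{-2}) \tag{8}
$$
for every $z\in[-2,-1]$ that can occur. This holds in each case:

- In (a), take $s=e$ and $\alpha=0$. The function $g$ has its minimum at $-1$.
- In (b), take $s=2$ and $\alpha=\alpha_0$. Then $g'(z)=(z+2)2^z\ln2\ge0$ for $z\ge-2$, and $g(-1)-g(-2)=\alpha_0/4$.
- In (c), take $s=2$ and $\alpha=0$. Only $z=-2$ and $z=-1$ occur, and $g(-2)=g(-1)$.

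By induction every $Y_T$ satisfies Eq. (7). Since $\langle s^{Y_T}\rangle\ge1/s$ and $z\le zs^z$ for all $z$, we obtain $\langle Y_T\rangle\le\langle Y_Ts^{Y_T}\rangle\le0$. ∎

### 3.4 Deep Bracketings

**Result 4.** *Let $y\ge-1$ have any law with $\Delta>0$. Then $Y_T\to\infty$ in probability as $d(T)\to\infty$, uniformly over all bracketings. Moreover, there is $d_0$ such that*
$$
\langle Y_T\rangle\ge2^{\,d(T)-d_0}\qquad\text{whenever }d(T)\ge d_0. \tag{9}
$$

The proof in Refs. [7,8] uses the fact that all brackets at a given level have the same law. Here they may have unrelated sizes and shapes. We use instead a family of bounded test functions and a continuity argument in their parameter. The idea of truncating an exponential times a sine comes from front propagation [16].

*Step 1: test functions.* For $0<\omega<\pi/2$ put
$$
\lambda=\ln(2\cos\omega),\qquad f(z)=e^{\lambda z}\sin\omega z,\qquad b(z)=e^{\lambda z}\cos\omega z .
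$$
This choice of $\lambda$ gives $f(-2)=f(-1)=-\frac12\tan\omega$, so $f'$ has a zero in $(-2,-1)$. The zeros of $f'$ are simple and are spaced $\pi/\omega>2$ apart. The next one is therefore
$$
L=\frac1\omega\Big(\frac\pi2+\arctan\frac\lambda\omega\Big)\in\Big(0,\frac\pi\omega\Big).
$$
Since $f'(0)>0$, it follows that:

1. $f$ is strictly increasing on $[-1,L]$;
2. $f\le f(-1)$ on $[-2,-1]$;
3. $L$ is the only maximum point of $f$ on $[-2,2L]$.

Define $h_\omega(z)=f(\min(z,L))$ on the compact interval $[-1,\infty]$. It is non-decreasing in $z$ and jointly continuous in $(\omega,z)$. By properties 2 and 3,
$$
h_\omega(z*z')\ge f(z+z')\qquad\text{for }z,z'\in[-1,L]. \tag{10}
$$

*Step 2: invariance.* Let $Y,Y'$ be independent with values in $[-1,\infty]$. We claim that
$$
\langle h_\omega(Y)\rangle\ge0\ \text{ and }\ \langle h_\omega(Y')\rangle\ge0\quad\Longrightarrow\quad\langle h_\omega(Y*Y')\rangle\ge0, \tag{11}
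$$
and that the last inequality is strict if both variables exceed $L+1$ with positive probability.

The continuous function $t\mapsto\langle f(\min(Y,t))\rangle$ is non-positive at $0$ and non-negative at $L$. Choose $t\in[0,L]$ where it vanishes, and set $V=\min(Y,t)$. Construct $V'$ from $Y'$ in the same way. Monotonicity, Eq. (10) and the addition formula for the sine give
$$
h_\omega(Y*Y')\ge f(V+V')=f(V)b(V')+b(V)f(V'). \tag{12}
$$
The right side has mean zero, which proves Eq. (11).

Now suppose that both variables can exceed $L+1$ and that $\langle h_\omega(Y*Y')\rangle=0$. Then Eq. (12) is an equality almost surely. On the event $Y>L+1$, its left side is $f(L)$ and $V=t$. By property 3 and independence, $V'=L-t$ almost surely. Since $\langle f(V')\rangle=0$, property 1 forces $V'=0$ and $t=L$. By symmetry $V=0$ almost surely. This contradicts $V=t=L$ on the event $Y>L+1$.

*Step 3: a bound uniform in $T$.* Because $\Delta>0$, we can choose $H$ large and $\eta\in(0,1)$ small so that
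$$
\hat y=\max\big(\min(y,H)-\eta,\,-1\big)
$$
satisfies $\langle\hat y\,2^{\hat y}\rangle>0$. As $\omega\to0$, we have $L\to\infty$ and $f(z)/\omega\to z2^z$ uniformly on $[-1,H]$. Hence $\langle h_{\omega_0}(\hat y)\rangle\ge0$ for some $\omega_0$.

Let $\hat Y_T\le Y_T$ be computed from the $\hat y_i$. By Eq. (11), for every $T$,
$$
\langle h_{\omega_0}(Y_T)\rangle\ge\langle h_{\omega_0}(\hat Y_T)\rangle\ge0 . \tag{13}
$$
The function $h_{\omega_0}$ is bounded and non-decreasing, and it is negative at $-\eta/2$. So $\Pr(\hat Y_T>-\eta/2)$ is bounded below by a positive constant independent of $T$.

Next, $\hat Y_T>-1$ implies $Y_T\ge\hat Y_T+\eta$. This is true for one factor. For more factors, $\hat Y_T>-1$ means that $\hat Y_T=\hat Y_{T'}+\hat Y_{T''}$ with at least one term above $-1$, and induction applies to that term. Consequently there is $\epsilon>0$ such that
$$
\Pr(Y_T\ge\epsilon)\ge\epsilon\qquad\text{for every }T. \tag{14}
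$$

*Step 4: limit laws.* Let $\mathcal K$ be the set of weak limits, on $[-1,\infty]$, of the laws of $Y_T$ along sequences with $d(T)\to\infty$. It is non-empty and compact, and its members satisfy the inequalities for $Y_T$ in Eqs. (13) and (14).

The operation $*$ is continuous on $[-1,\infty]^2$, and both $T'$ and $T''$ have depth at least $d(T)-1$. Passing to subsequences, every member of $\mathcal K$ is therefore the law of $Y*Y'$, with $Y,Y'$ independent and with laws in $\mathcal K$.

Repeating this $j$ times writes it as a product of $2^j$ such variables. By Eq. (14), it charges $[2^j\epsilon,\infty]$ for every $j$. Thus the strict form of Eq. (11) applies to members of $\mathcal K$ for every $\omega$.

*Step 5: continuation in $\omega$.* The function
$$
M(\omega)=\min_{\nu\in\mathcal K}\int h_\omega\,d\nu
$$
is continuous on $(0,\pi/2)$, and $M(\omega_0)\ge0$. If $M(\omega)\ge0$, decompose a minimizing law as in Step 4 and apply the strict form of Eq. (11). This gives $M(\omega)>0$. So $M$ never vanishes, and it is positive on the whole interval.

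Now let $\omega\to\pi/2$, so that $\lambda\to-\infty$. Eventually $h_\omega\le1$, while $h_\omega(-a)\to-\infty$ for each $a\in(0,1]$. For $\nu\in\mathcal K$, positivity of $M$ gives
$$
\nu([-1,-a])\le\frac1{|h_\omega(-a)|}\longrightarrow0 .
$$
All members of $\mathcal K$ therefore live on $[0,\infty]$, where $*$ is ordinary addition. For every $j$, each member is then the law of a sum of $2^j$ independent non-negative variables satisfying Eq. (14). It must be the point mass at infinity, which proves the uniform divergence.

Since $Y_T\ge-1$, there is $d_0$ with $\langle Y_T\rangle\ge1$ whenever $d(T)\ge d_0$. The first inequality of Eq. (3) then gives Eq. (9) by induction. ∎

The halving bracketing has depth $\lfloor\log_2n\rfloor$, so $\Delta>0$ makes $\langle Y_T\rangle$ grow linearly in $n$, even when $m<0$. Results 2–4 thus give a complete answer for integer data: *if $X^q$ is integer-valued and vanishes with positive probability, the mean law holds along all sequences of bracketings if and only if $\Delta\le0$.*

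### 3.5 Sharpness of the Hypotheses

Call a family $\mathcal F$ of bracketings *hereditary* if it contains the brackets of each of its members.

**Result 5.** *For a hereditary family $\mathcal F$, the equivalence*
$$
\sup_{T\in\mathcal F}\langle Y_T\rangle<\infty\iff\Delta\le0 \tag{15}
$$
*holds for all integer-valued laws if and only if the depth is unbounded on $\mathcal F$.*

If the depth is unbounded, Eq. (15) follows from Results 3(c) and 4, even without heredity.

Suppose instead that $d(T)\le D$ on $\mathcal F$. Every bracket then has at most $2^{D+1}-1$ brackets exactly $D+1$ levels below it. Hence level $\ell$ holds at most $2^D\rho^\ell$ brackets, where $\rho=(2^{D+1}-1)^{1/(D+1)}<2$. Fix $\rho<\sigma<s<2$. If $\ell_i$ is the level of the $i$th factor, then
$$
\sum_i\sigma^{-\ell_i}\le C_0=\frac{2^D}{1-\rho/\sigma}\qquad\text{for all }T\in\mathcal F .
$$

Put $w_T=\langle s^{Y_T+1}\rangle-1\ge0$ and $\beta=s/\sigma-1$. The inequality $s^{[u-1]_+}-1\le(s^u-1)/s$, valid for $u\ge0$, gives
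$$
w_T\le\frac{w_{T'}+w_{T''}+w_{T'}w_{T''}}{s}.
$$
The right side is at most $(w_{T'}+w_{T''})/\sigma$ when $w_{T'},w_{T''}\le\beta$. So if the value $w_0$ for one factor is at most $\beta/C_0$, induction yields
$$
w_T\le w_0\sum_i\sigma^{-\ell_i}\le\beta
$$
throughout $\mathcal F$, and $\langle Y_T\rangle$ is bounded there.

Now take $y=r$ with probability $\beta s^{-r-1}/C_0$, and $y=-1$ otherwise. Then $w_0\le\beta/C_0$, yet $\Delta>0$ for large integers $r$ because $s<2$. Thus Eq. (15) fails. ∎

For non-integer data, no condition on the law alone can replace Eq. (15) for all deep families. To see this, let $y=\frac12$ with probability $\frac13$ and $y=-\frac12$ otherwise, so that $\Delta=0$.

The product $Y_2$ of two factors equals $S_2$. It is integer-valued and has $\langle Y_22^{Y_2}\rangle=0$. The product $Y_3$ of three factors differs from $S_3$ only when $S_3=-\frac32$. Since $\langle S_32^{S_3}\rangle=0$,
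$$
\langle Y_32^{Y_3}\rangle=\frac8{27}\Big(\frac32\,2^{-3/2}-\frac12\Big)=\frac{3\sqrt2-4}{27}>0 .
$$
Apply Result 3(c) to the pairs and Result 4 to the triples. The halving bracketing then has $\langle Y_T\rangle\le0$ for $n=2^d$, but $\langle Y_T\rangle$ of order $n$ for $n=3\cdot2^d$. In this example $n^{-1}\ln_qP_T$ has no limit.

## 4. Applications

We first return to the Derrida–Retaux model and then consider a random order of multiplication.

### 4.1 Depinning Threshold

Let $U_0=y+1$ be zero with probability $1-p$, and otherwise be distributed as a real variable $Z>0$. The critical point $p_c$ separates zero from positive free energy $\lim2^{-d}\langle U_d\rangle$. Put $I_s=1+\langle(Z-1)s^Z\rangle$ and suppose that $1\le I_2<\infty$.

For integer $Z$, Ref. [7] gives $p_c=1/I_2$. For real $Z$, Hu and Shi [12] compared $Z$ with $\lfloor Z\rfloor$ and $\lceil Z\rceil$ to decide when $p_c>0$.

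The condition $\Delta>0$ reads $pI_2>1$. Conditions (a) and (b) read $pI_e\le1$ and $p\,(I_2+\alpha_0\langle2^Z-1\rangle)\le1$. Therefore, for every such $Z$,
$$
I_2\le\frac1{p_c}\le\min\big\{I_e,\ I_2+\alpha_0\langle2^Z-1\rangle\big\}. \tag{16}
$$

For a constant non-integer $Z=a>1$, rounding leaves $p_c$ undetermined by a factor larger than 2. Eq. (16) is asymptotically exact:
$$
p_c=\frac{1+O(1/a)}{a\,2^a}\qquad\text{as }a\to\infty\text{ through the reals.}
$$
As $a\downarrow1$, it places $(1-p_c)/(a-1)$ between $2+o(1)$ and $e+o(1)$.

### 4.2 Composing Factors in Random Order

Perform the $n-1$ multiplications in a uniformly random order, independent of the factors. Let $A_n$ be the mean of $Y_T$ over both the factors and the order. Under any condition of Result 3, $A_n\le0$.

Suppose that $\Delta>0$. The position of the last multiplication is uniform, and the two sides are again independently and uniformly ordered. Both sides are large with probability tending to one, so induction on $d$ gives $\Pr(d(T)\ge d)\to1$ for every $d$. By Result 4, $Y_T\to\infty$ in probability and $A_n\to\infty$.

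Put $\Sigma_n=A_1+\dots+A_n$. Eq. (3) gives
$$
A_n\ge\frac{2\Sigma_{n-1}}{n-1},\qquad\text{and hence}\qquad\frac{\Sigma_n}{n(n+1)}\ge\frac{\Sigma_{n-1}}{(n-1)n}.
$$
Since $\Sigma_n$ is eventually positive, $A_n\ge cn$ for some $c>0$ and all large $n$.

For example, let $q=1$, and let each factor be 2 with probability $p$ and 0 otherwise. For $p\le\frac15$, the mean product is at most 1 for every bracketing. For $\frac15<p<\frac12$, Eq. (1) gives zero with probability tending to one, while the product taken in random order diverges in probability and has mean of order $n$.

## 5. Conclusion

The closed expression of Ref. [4] is the minimum of the successive $q$-product over all bracketings, and Eq. (5) gives the value for each of them. For $m\ge0$, the relation with the arithmetical mean is decided by a count of disjoint brackets. For $m<0$ and integer data, $\Delta=0$ is the exact threshold for boundedness in every family of unbounded depth, and in no other hereditary family.

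For real data, $\Delta>0$ still forces divergence in all deep bracketings, while conditions (a) and (b) exclude it in every bracketing. Section 3.5 shows that some gap between the two sides is unavoidable. We do not claim that (a) and (b) are optimal, and the exact value of $p_c$ for general real data remains open.
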